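\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Billiards in ellipses via a bilinear relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Akopyan, Schwartz and Tabachnikov on periodic billiard orbits in ellipses. The directions of consecutive sides of an orbit satisfy a symmetric bilinear relation. Differentiating it shows that both Reznik's sum of cosines and his product of cosines are constant. The symmetry of a relation of the same kind gives the theorem on areas.
\end{abstract}

\maketitle

\section{Introduction}

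The sides of a billiard trajectory in an ellipse lie on tangents to a confocal conic, called the caustic. By the Poncelet porism, if one such trajectory closes after $n$ reflections, then so does every trajectory with that caustic. Thus a periodic trajectory $P=p_1\ldots p_n$ moves in a smooth 1-parameter \emph{family} with a fixed caustic. We allow self-intersecting trajectories, and the caustic may be an ellipse or a hyperbola.

D.~Reznik found by experiment many quantities that do not change in such a family, see \cite{RGK}. Akopyan, Schwartz and Tabachnikov \cite{AST} proved three main results confirming his observations. This note proves all three, using only analytic geometry and one-variable calculus.

\medskip\noindent
{\bf First Result:} Let $\alpha_i=\angle p_{i-1}p_ip_{i+1}$, with indices taken modulo $n$.

\begin{theorem}\label{thm:sum}
In every family of periodic billiard trajectories in an ellipse,
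\[
\sum_{i=1}^n\cos\alpha_i=\mathrm{const}.
\]
\end{theorem}

The elementary proofs in \cite{AST,BT,St} express this sum through two invariants, the Joachimsthal integral and the perimeter. There are also complex analytic proofs \cite{AST,CZ}. Our proof dispenses with the perimeter. For this theorem alone the saving is modest, since the first proof in \cite{AST} is already short. The main gain is that the same computation proves the next theorem.

\medskip\noindent
{\bf Second Result:} The tangents to the ellipse at the vertices of $P$ form a second polygon. Let $\beta_i$ be its angle between the tangents at $p_i$ and $p_{i+1}$, that is, the angle containing the ellipse. If these tangents are parallel, put $\beta_i=0$.

\begin{theorem}\label{thm:prod}
In every family of periodic billiard trajectories in an ellipse,
\[
\prod_{i=1}^n\cos\beta_i=\mathrm{const}.
\]
\end{theorem}

The proof in \cite{AST} passes to a dual Minkowski billiard, complexifies it, shows that the poles cancel, and applies Liouville's theorem. Bialy and Tabachnikov \cite[Theorem 3.3]{BT} use a generating function to find the relative speeds at which the tangents turn, and then obtain a telescoping sum. Tran \cite[Theorem 6.2]{Tr} recently derived Theorems \ref{thm:sum} and \ref{thm:prod} for winding number one by reciprocation from bicentric polygons, again with a computation of speeds. We never need to know how fast anything moves, because we differentiate a sum that is constant term by term.

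\medskip\noindent
{\bf Third Result:} Here the two ellipses need not be confocal.

\begin{theorem}\label{thm:area}
Let an ellipse $\xi$ lie inside a concentric ellipse $\omega$, and let $n$ be odd. Suppose that $P$ is a Poncelet $n$-gon with vertices on $\omega$ and sides tangent to $\xi$, and that the tangents to $\omega$ at its vertices form the polygon $Q$. Then
\[
\frac{\Area Q}{\Area P}=\frac{\Area\omega}{\Area\xi}.
\]
In particular, this ratio is constant in the Poncelet family of $P$.
\end{theorem}

Areas of self-intersecting polygons are counted with multiplicity. As in \cite{AST}, the reason for the theorem is that $Q$ is a linear image of $P$. There this fact is quoted from the Poncelet Grid Theorem \cite{Sch,LT}. We deduce it from the observation that an increasing function cannot interchange two distinct numbers.

\medskip
Several of our ingredients are known. The polygon of unit direction vectors is used in \cite{AST}. Lemma \ref{lem:rel} is the Joachimsthal integral, in the form found in \cite[Section 3]{BT} and \cite[Lemma 2.2]{St}, rewritten with double angles. Equations \eqref{eq:rel} and \eqref{eq:mid} also describe static Heisenberg spin chains, which were related to billiards by Moser and Veselov \cite{MV} and to Poncelet polygons by Burskii and Zhedanov \cite{BZ}. For bicentric polygons, Tran \cite[Lemma 3.3, Theorem 2.6]{Tr} has an analogue of \eqref{eq:mid} and identifies the derivative of a sum with the logarithmic derivative of a product. The points $v_i$ in Section \ref{sec:third} correspond to Stachel's conjugate billiard \cite[Section 3.2]{St}, and an argument with circle maps related to ours appears in \cite[Proposition 3.4]{Tr}. What this note adds is identity \eqref{eq:key}, which makes the logarithmic derivative vanish with no further input, and the direct proof of Lemma \ref{lem:half}.

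\section{Proof of the First Result}\label{sec:first}

Let the table and the caustic be
\[
\frac{x^2}{a^2}+\frac{y^2}{b^2}=1
\qquad\text{and}\qquad
\frac{x^2}{a^2-\lambda}+\frac{y^2}{b^2-\lambda}=1 .
\]
The asymptotes of a hyperbola count as its tangents. Set
\[
c=1-\frac{\lambda}{a^2}-\frac{\lambda}{b^2},\qquad
\eps=\frac{\lambda}{b^2}-\frac{\lambda}{a^2},\qquad
M=\diag(1-\eps,\,1+\eps).
\]
These are the same for all members of the family. Let $u_i=(\cos\varphi_i,\sin\varphi_i)$ be the unit vector pointing from $p_i$ to $p_{i+1}$, and write $[\cdot,\cdot]$ for the determinant of two vectors.

\begin{lemma}\label{lem:rel}
For every $i$,
\begin{equation}\label{eq:rel}
\langle Mu_{i-1},u_i\rangle=c .
\end{equation}
\end{lemma}

\begin{proof}
Let $p_i=(a\cos s,b\sin s)$, and let $\tau=(-a\sin s,b\cos s)$ be the tangent vector at this point. The line $p_ip_{i+1}$ has the equation $x\sin\varphi_i-y\cos\varphi_i=[p_i,u_i]$, so its tangency to the caustic means that
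\[
[p_i,u_i]^2=(a^2-\lambda)\sin^2\varphi_i+(b^2-\lambda)\cos^2\varphi_i .
\]
Expanding the squares gives $[p_i,u_i]^2+[\tau,u_i]^2=a^2\sin^2\varphi_i+b^2\cos^2\varphi_i$. Hence $[\tau,u_i]^2=\lambda$. Let $\psi$ be the polar angle of $\tau$. Since $\tau$ satisfies the equation of the table,
\[
\sin^2(\varphi_i-\psi)=\frac{\lambda}{|\tau|^2}
=\lambda\left(\frac{\cos^2\psi}{a^2}+\frac{\sin^2\psi}{b^2}\right).
\]
In double angles this reads $\cos(2\varphi_i-2\psi)-\eps\cos2\psi=c$. The reflection law says that $2\psi\equiv\varphi_{i-1}+\varphi_i \pmod{2\pi}$. Therefore
\begin{equation}\label{eq:trig}
\cos(\varphi_i-\varphi_{i-1})-\eps\cos(\varphi_i+\varphi_{i-1})=c,
\end{equation}
which is \eqref{eq:rel}.
\end{proof}

Put $r_i=|Mu_i|^2$. This number is positive: for $c\ne0$ by \eqref{eq:rel}, and for $c=0$ because then $|\eps|=|a^2-b^2|/(a^2+b^2)<1$.

\begin{lemma}\label{lem:mid}
For every $i$,
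\begin{equation}\label{eq:mid}
u_{i-1}+u_{i+1}=\frac{2c}{r_i}\,Mu_i .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rel} and the symmetry of $M$, both $u_{i-1}$ and $u_{i+1}$ lie on the line $\{z:\langle Mu_i,z\rangle=c\}$. If they are distinct, they are the ends of a chord of the unit circle. Its midpoint is the foot of the perpendicular from the origin to the line, namely $cMu_i/r_i$.

If $u_{i-1}=u_{i+1}$, the normals at $p_i$ and $p_{i+1}$ are both parallel to $u_i-u_{i+1}$. So $p_ip_{i+1}$ is a diameter of the table, which cannot happen when the caustic is an ellipse. We have not used periodicity, so \eqref{eq:mid} is already proved for any three consecutive billiard segments whose middle one is not a diameter. All the quantities involved, including $\lambda=[\tau,u_i]^2$, depend continuously on the middle segment. Hence \eqref{eq:mid} holds for diameters too.
\end{proof}

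\begin{proof}[Proof of Theorem \ref{thm:sum}]
A dot denotes the derivative with respect to the parameter $t$ of the family. Since $M^2=2M-(1-\eps^2)I$, we have $r_i=|Mu_i|^2=2\langle Mu_i,u_i\rangle-(1-\eps^2)$, and so
\[
\dot r_i=2\langle M\dot u_i,Mu_i\rangle=4\langle\dot u_i,Mu_i\rangle .
\]
Sum \eqref{eq:rel} over a period, differentiate, and apply \eqref{eq:mid}:
\begin{equation}\label{eq:key}
0=\frac{d}{dt}\sum_i\langle Mu_{i-1},u_i\rangle
=\sum_i\langle M\dot u_i,u_{i-1}+u_{i+1}\rangle
=c\sum_i\frac{\dot r_i}{r_i}.
\end{equation}
The same computation without $M$ gives half as much:
\[
\frac{d}{dt}\sum_i\langle u_{i-1},u_i\rangle
=\sum_i\langle\dot u_i,u_{i-1}+u_{i+1}\rangle
=\frac c2\sum_i\frac{\dot r_i}{r_i}=0 .
\]
As $\cos\alpha_i=-\langle u_{i-1},u_i\rangle$, the theorem follows.
\end{proof}

\section{Proof of the Second Result}\label{sec:second}

The vector $u_{i+1}$ is obtained from $u_{i-1}$ by reflections in two lines making the angle $\beta_i$, that is, by a rotation through $\pm2\beta_i$. Hence, by \eqref{eq:mid},
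\begin{equation}\label{eq:beta}
\cos^2\beta_i=\frac{|u_{i-1}+u_{i+1}|^2}{4}=\frac{c^2}{r_i}.
\end{equation}
If $c=0$, all the cosines vanish. If $c\ne0$, then \eqref{eq:key} says that $\prod r_i$ is constant. So the continuous function $\prod\cos\beta_i$ has a constant square, and is itself constant. \qed

\section{Variants and Generalizations}

The remarks in this section are not needed for the three theorems.

\medskip\noindent
{\bf Right Angles:} By \eqref{eq:beta}, if one angle $\beta_i$ of one member of a family is right, then $c=0$, and all these angles are right throughout the family.

\medskip\noindent
{\bf A Circle and a Concentric Ellipse:} Let $u_i=(\cos\varphi_i,\sin\varphi_i)$ now be the vertices of a Poncelet polygon whose sides touch the ellipse $x^2/A^2+y^2/B^2=1$, where $0<A,B<1$. The tangency condition is
\[
\cos^2\frac{\varphi_i-\varphi_{i-1}}2
=A^2\cos^2\frac{\varphi_i+\varphi_{i-1}}2+B^2\sin^2\frac{\varphi_i+\varphi_{i-1}}2 .
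\]
This is \eqref{eq:trig} with $\eps=A^2-B^2$ and $c=A^2+B^2-1$. Here $|\eps|<1$ and $u_{i-1}\ne u_{i+1}$, so \eqref{eq:mid} holds. By the inscribed angle theorem, \eqref{eq:beta} holds with $\beta_i=\angle u_{i-1}u_iu_{i+1}$. The same computation therefore shows that
\[
\sum_{i=1}^n\langle u_{i-1},u_i\rangle
\qquad\text{and}\qquad
\prod_{i=1}^n\cos\angle u_{i-1}u_iu_{i+1}
\]
are constant in the Poncelet family. These are Theorems 5 and 6 of \cite{AST}.

\medskip\noindent
{\bf Families with No Prescribed Caustic:} Nothing is lost by fixing the caustic, since $\lambda$ is constant in any continuous family of $n$-periodic trajectories. Otherwise $\lambda$ would take all values in an interval. By the Poncelet porism, the $n$th iterate of the billiard map would then be the identity on an open set of chords, and by analyticity on all chords. But a trajectory that starts with a sufficiently short chord does not close after $n$ reflections.

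\section{Proof of the Third Result}\label{sec:third}

Affine maps preserve ratios of areas. So we may assume that $\omega$ is the unit circle and that $\xi=\{z:|Nz|=1\}$, where $N$ is a diagonal matrix with diagonal entries greater than $1$. Then $\det N=\Area\omega/\Area\xi$.

The tangents to $\xi$ are the lines $\langle Nz,v\rangle=1$ with $|v|=1$. Let $v_i$ be the unit vector that corresponds to the side $p_ip_{i+1}$ of $P$. Since $N$ is symmetric,
\begin{equation}\label{eq:link}
\langle p_i,Nv_i\rangle=\langle p_{i+1},Nv_i\rangle=1 .
\end{equation}
Thus $Nv_i$ lies on the tangents to $\omega$ at $p_i$ and $p_{i+1}$. In other words, the points $Nv_i$ are the vertices of $Q$.

\begin{lemma}\label{lem:half}
If $n=2k+1$, then $v_{i+k}=\pm p_i$, with the same sign for all $i$.
\end{lemma}

\begin{proof}
Call unit vectors $u$ and $v$ \emph{neighbors} if $\langle Nu,v\rangle=1$. This relation is symmetric. Since $\langle Nu,u\rangle>1$, the line $\langle Nu,z\rangle=1$ separates $u$ from the origin. So $u$ has exactly two neighbors, one ahead of it and one behind it, each by an angle less than $\pi$. If $u$ has polar angle $\theta\in\R$, let $f(\theta)\in(\theta,\theta+\pi)$ be the polar angle of the neighbor ahead. By symmetry, passing to the neighbor behind inverts $f$. So $f$ is a continuous bijection of $\R$. It satisfies $f(\theta+\pi)=f(\theta)+\pi$, and is therefore increasing.

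Put $w_{2i}=p_i$ and $w_{2i+1}=v_i$. By \eqref{eq:link}, both $w_{j-1}$ and $w_{j+1}$ are neighbors of $w_j$. They are distinct, because consecutive vertices of a Poncelet polygon are distinct, and so are consecutive sides. Hence the sequence $w_j$ moves always ahead or always behind. Reflecting the picture in a coordinate axis if necessary, we may choose its polar angles so that $\theta_{j+1}=f(\theta_j)$.

Since $P$ is closed, there is an integer $m$ with $\theta_{j+2n}=\theta_j+2\pi m$ for all $j$. The function $F(\theta)=f^n(\theta)-\pi m$ is increasing, and
\[
F(F(\theta_j))=f^{2n}(\theta_j)-2\pi m=\theta_j .
\]
An increasing function cannot interchange two distinct numbers, so $F(\theta_j)=\theta_j$. This means that $w_{j+n}=(-1)^mw_j$. Now take $j=2i$.
\end{proof}

By the lemma, the vertices of $Q$, in their cyclic order, are $Nv_{i+k}=\pm Np_i$. So $Q$ is the image of $P$ under $N$ or $-N$. Both maps multiply areas by $\det N$, and Theorem \ref{thm:area} is proved. \qed

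\end{document}
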